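# Thom's lemma and the singular set of harmonic functions in Dini domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenig and Zhao proved that the singular set of a harmonic function vanishing on an open piece of a $C^1$-Dini boundary is $(d-2)$-rectifiable and satisfies an effective Minkowski estimate. We give a short proof that uses no Reifenberg theorem, no iterated covering and no induction on the frequency. At each point, one harmonic polynomial approximates the function at all small scales. We sort the points by the directions of the homogeneous parts of this polynomial. Thom's lemma on the signs of derivatives then puts the critical points of each class on one Lipschitz graph.

## 1. Introduction

### 1.1. The theorem of Kenig and Zhao

We use the setting of [KZ1, Section 2]. Let $d\ge2$ and $R>0$. Let $\theta$ be a positive nondecreasing function with
$$\theta(8R)<\frac1{72},\qquad \int_0^{16R}\frac{\theta(s)}s\,ds\le1 .\tag{1}$$
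Let $\varphi\in C^1(\mathbb R^{d-1})$ satisfy $\varphi(0)=0$, $\nabla\varphi(0)=0$ and $|\nabla\varphi(a)-\nabla\varphi(b)|\le\theta(|a-b|)$. Put
$$D=\{(x',x_d)\in B_{5R}:x_d>\varphi(x')\},$$
and take $\overline D$ and $\partial D$ relative to $B_{5R}$. Let $u\not\equiv0$ be harmonic in $D$ and vanish continuously on $\partial D$. We extend $u$ by zero to $B_{5R}$.

The nodal set is $\mathcal N(u)=\{x\in\overline D:u(x)=0\}$, and the singular set is $\mathcal S(u)=\{x\in\mathcal N(u):\nabla u(x)=0\}$. Given parameters $\alpha_0,\beta,r_c$, the effective critical sets are
$$\mathcal C_r(u)=\Big\{x\in\overline D:\ \inf_{D\cap B_{\beta r}(x)}r^2|\nabla u|^2\le\frac{\alpha_0^2}{r^d}\int_{D\cap B_r(x)}|u-u(x)|^2\Big\},\qquad \widetilde{\mathcal C}_r(u)=\bigcap_{r\le s\le r_c}\mathcal C_s(u).$$
We write $B_r(A)$ for the $r$-neighbourhood of a set $A$, and $\mathcal M^{d-2,*}(A)=\limsup_{r\to0}(2r)^{-2}|B_r(A)|$. Let $N_0$ be the modified frequency of [KZ1], recalled in Section 6. Put $\alpha_*=(\int_{B_1}y_1^2\,dy)^{-1/2}$.

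**Theorem A** ([KZ1, Theorem 1.1]). *Let $0<\beta\le1$ and $0<\alpha_0<\alpha_*$. There are $r_c>0$ and $C_0$, depending only on $d,R,\Lambda,\theta,\alpha_0$, such that $N_0(4R)\le\Lambda$ implies*
$$\big|B_{r_0}\big(\widetilde{\mathcal C}_{r_0}(u)\cap\mathcal N(u)\cap B_{R/10}\big)\big|\le C_0r_0^2\qquad(0<r_0<r_c).\tag{2}$$
*Moreover $\mathcal S(u)\cap B_{R/10}$ is $(d-2)$-rectifiable, and $\mathcal M^{d-2,*}(\mathcal S(u)\cap B_{R/10})\le C_0$.*

In [KZ1], $\beta$ and $\alpha_0$ are particular small constants in the above ranges. The constants there also depend on $\theta$, although the notation suppresses this [KZ1, Remark 2.6].

The first assertion of [KZ1, Theorem 1.1] is printed as a bound on $\mathcal M^{d-2,*}$ of the effective set. It must be read at scale $r_0$, as in (2), which is the estimate proved in [KZ1, Section 11]. Indeed, for $u=x_1x_d$ in a half-space, the effective set contains the boundary strip $\{x_d=0,\ |x_1|<\beta r_0\}$, which has dimension $d-1$.

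### 1.2. Earlier proofs

Boundary doubling in Dini domains is due to Adolfsson–Escauriaza [AE] and Kukavica–Nyström [KN], following [AEK]. There are two known routes from doubling to the codimension-two volume estimate.

The original proof [KZ1] bounds $L^2$ $\beta$-numbers by frequency drops. It then applies the Reifenberg theorems of Naber–Valtorta [NV2] inside an inductive covering.

The second route flattens the boundary, reflects the solution, and applies an interior theorem. Kenig and Zhao [KZ3] did this for critical sets in $C^{1,\alpha}$ domains, using Huang and Jiang's extension [HJ] of [NV1]. In September 2026, Jiang–Wang [JW] and Wang–Zhu [WZ] proved the interior estimate for Dini coefficients. They deduced bounds near Dini boundaries for critical sets and singular sets respectively.

To my knowledge this second route is the simplest one known. It requires almost monotonicity of the doubling index, quantitative uniqueness of tangent maps on pinched ranges of scales, cone splitting, and the inductive covering of [NV1].

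For harmonic functions in the interior, the sharp Hausdorff bound was recently proved in [FGJW]. That argument uses holomorphic extension, which is not available across a Dini boundary.

### 1.3. What is new

By scaling, we take $R=1$ from now on. The frequency bound is used only through its consequence
$$\int_{B_3}u^2\le M\int_{B_1}u^2 .\tag{3}$$
An *$L$-graph* is the graph of an $L$-Lipschitz map $W^\perp\to W$, where $W\subset\mathbb R^d$ is a two-dimensional subspace. For $d=2$ it is a point.

**Theorem B.** *Assume (3), and let $0<\tau<1$. There is a union $\Gamma$ of at most $K$ $L$-graphs with the following property. If $x\in(\overline D\cap B_{1/8})\setminus\Gamma$, then $\nabla u(x)\ne0$ and*
$$|\nabla u(y)-\nabla u(x)|\le\tau|\nabla u(x)|\quad\text{for all }y\in\overline D\text{ with }|y-x|\le c\min\{1,\operatorname{dist}(x,\Gamma)\}.$$
*Here $L$ depends only on $d,M$, while $K$ and $c\in(0,1/8]$ depend only on $d,M,\theta,\tau$.*

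So the whole critical set lies on boundedly many Lipschitz graphs, and the same graphs control the effective critical sets at every scale. I am not aware of this statement in the literature. Theorem A follows from it by Fubini's theorem.

After doubling (Section 2), the proof has two steps.

1. At each point, a single harmonic polynomial, in general not homogeneous, approximates $u$ with small relative error at *all* small scales (Section 3). Changes of frequency are recorded in this polynomial, so we never have to locate or count them.
2. Thom's lemma says that a real root of a polynomial is determined by the signs of the derivatives there; see [CR]. We use the directions of the homogeneous parts in place of signs (Section 4). One finite partition of the points then gives the graphs (Section 5).

These steps replace the pinching, cone-splitting and covering arguments. We also do not flatten the boundary, so the Laplacian is the only operator in the proof of Theorem B. Unlike the interior estimates of [JW, WZ], our constants are not explicit in $M$.

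Several ideas are borrowed. The shifted centres in Section 2 come from [KN]. Summing approximation errors over dyadic scales, one spherical harmonic degree at a time, appears in [LS, JW]; see also the boundary expansion in [KZ2]. Lemma 4 is in the spirit of Levinson's theorem on asymptotic integration. Lipschitz graphs through points of pinched frequency appear in [NV1, LS, JW], and [NV1] notes that its interior method gives finite rectifiability.

### 1.4. Conventions

The letter $C$ denotes constants depending only on $d$ and $M$. Besides elementary facts about harmonic and subharmonic functions, we use two standard results.

- **(F1)** $u\in C^1(\overline D)$; see [DEK]. This is needed to define $\mathcal S(u)$, and we use it only qualitatively.
- **(F2)** Let $\Omega$ be the region above a $1$-Lipschitz graph. If $v\in C(B_6)$ is harmonic in $\Omega\cap B_6$ and zero elsewhere, then $\|v\|_{C^\gamma(B_5)}\le C_d\sup_{B_6}|v|$ for some $\gamma=\gamma(d)>0$; see [GT, Theorem 8.29].

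We have $|\nabla\varphi(x')|\le1/72$ for $|x'|\le5$. So $D$ is connected, and $u$ is not constant on any open subset of $D$. The functions $u^\pm$ and $u^2$ are subharmonic in $B_5$. The Dini condition enters through
$$\sum_{j\ge0}\theta(2^{-j}r)\le2\int_0^{2r}\frac{\theta(s)}s\,ds.\tag{4}$$

Put $E=\overline D\cap B_{1/4}$. For $x\in E$ write
$$u_x(y)=u(x+y)-u(x),\qquad\omega_x(r)=\sup_{B_r}|u_x|,$$
$$[g]_r=r^{-d}\int_{B_r}|g|,\qquad[g]_{x,r}=r^{-d}\int_{B_r\cap(D-x)}|g|.$$

## 2. Doubling

We start with Almgren's monotonicity formula in the star-shaped form of [AEK, KN]. For a centre $p$, set
$$H(r)=\int_{\partial B_r(p)}u^2,\quad I(r)=\int_{B_r(p)}|\nabla u|^2,\quad F_p(r)=\frac{rI(r)}{H(r)},\quad J_p(r)=\int_{B_r(p)}u^2 .$$

**Lemma 1.** *Suppose $\overline{B_s(p)}\subset B_5$ and $p_d-\varphi(p')\ge s\theta(s)$. Then, on $(0,s]$, the function $F_p$ is nondecreasing, $rH'/H=d-1+2F_p$, and $\log J_p$ is a convex function of $\log r$.*

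*Proof.* At $y\in\partial D\cap B_s(p)$, the outer normal $\nu$ is a positive multiple of $(\nabla\varphi(y'),-1)$, and
$$(y-p)\cdot(\nabla\varphi(y'),-1)\ge p_d-\varphi(p')-s\theta(s)\ge0 .$$
Apply the divergence theorem in $D\cap B_r(p)$ to $u\nabla u$ and to $|\nabla u|^2(y-p)-2((y-p)\cdot\nabla u)\nabla u$. On $\partial D$, $u$ vanishes and $\nabla u$ is normal. So, for almost every $r$,
$$I=\int_{\partial B_r(p)}u\,\partial_ru,\qquad H'=\frac{d-1}rH+2I,$$
$$I'=\frac{d-2}rI+2\int_{\partial B_r(p)}(\partial_ru)^2+\frac1r\int_{\partial D\cap B_r(p)}(y-p)\cdot\nu\,|\nabla u|^2 .$$
The last term is nonnegative, so Cauchy–Schwarz gives $F_p'\ge0$. Thus $H$ is log-convex as a function of $\log r$. By Hölder's inequality, so is $J_p(r)=\int_0^1rH(tr)\,dt$. ∎

From here through Section 5 we assume (3).

**Lemma 2.** *For $x\in E$ and $0<r\le1/16$, we have $0<\omega_x(2r)\le C[u_x]_{x,r}$.*

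*Proof.* Positivity holds because $u$ is nowhere locally constant in $D$. Let $\delta=\operatorname{dist}(x,\partial D)$, so $\delta<1/4$.

*Step 1: doubling for $u$.* Put $n(r)=\log(J_x(r)/J_x(r/2))$. By (3), $n(5/2)\le\log M$. For $r\le5/2$, let $\vartheta=\theta(r)$ and $p=x+r\vartheta e_d$. Inclusions of balls and the convexity in Lemma 1 give
$$n(r/2)\le\log\frac{J_p((\frac12+\vartheta)r)}{J_p((\frac14-\vartheta)r)}\le(1+C\vartheta)\log\frac{J_p((1-\vartheta)r)}{J_p((\frac12+\vartheta)r)}\le(1+C\vartheta)\,n(r).$$
Iterating with (1) and (4), we get $n(2^{-j}\cdot5/2)\le C$ for all $j\ge0$. Hence $J_x(2r)\le CJ_x(r)$ for all $r\le5/4$.

*Step 2: if $\delta/4\le r\le1/16$, then $\omega_x(4r)\le C[u_x]_{x,r}$.* Suppose no constant works. Take a sequence of counterexamples and rescale them to functions $v_i(y)=c_iu_i(x_i+r_iy)$ with $\int_{B_1}v_i^2=1$. Let $D_i$ be the rescaled domains. By Step 1 and subharmonicity, the $v_i$ are uniformly bounded on $B_6$. The failure of the estimate therefore gives
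$$\int_{B_1\cap D_i}|v_i-v_i(0)|\to0 .$$

By (F2), a subsequence converges uniformly on $B_5$ to a continuous function $v$. It satisfies $\int_{B_1}v^2=1$ and has a zero in $\overline{B_4}$. Every compact subset of $\{v\ne0\}$ lies in $D_i$ for large $i$. So $v$ is harmonic on $\{v\neq0\}$, and $v=v(0)$ on the nonempty open set $B_1\cap\{v\ne0\}$.

By analyticity, $v$ is a nonzero constant on some component of $\{v\ne0\}$. By continuity this component is closed in $B_5$, so it is all of $B_5$. This contradicts the existence of a zero.

*Step 3: $r<\delta/4$.* Now $u_x$ is harmonic in $B_\delta$. So $G(s)=\int_{B_s}u_x^2$ is a power series with nonnegative coefficients for $s\le\delta$, and it is log-convex in $\log s$. By Step 2 and Cauchy–Schwarz,
$$G(4r)/G(r)\le G(\delta)/G(\delta/4)\le C .$$
Hence $\omega_x(2r)^2\le Cr^{-d}G(4r)\le Cr^{-d}G(r)\le C\omega_x(2r)[u_x]_{x,r}$. ∎

By Lemma 2 we can fix an integer $N=N(d,M)\ge2$ such that
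$$\omega_x(2r)\le2^N\omega_x(r)\qquad(x\in E,\ 0<r\le1/16).\tag{5}$$

## 3. One polynomial for all scales

Let $\mathcal P$ be the space of harmonic polynomials of degree at most $N$. Fix a basis $(Y_i)$ of $\mathcal P$, with $Y_i$ homogeneous of degree $k_i$. For $P=\sum c_iY_i$ and $e\in\mathbb R^d$, put
$$\|P\|_r=\sum_i|c_i|r^{k_i},\qquad\|P\|=\|P\|_1,\qquad S_eP=P(\cdot+e)-P(e).$$
Note that $\|P\|_r=\|P(r\,\cdot)\|$. For $x\in E$ and $r\le1$, the set $B_r\cap(D-x)$ contains $B_{r/4}(re_d/2)$. Equivalence of norms on $\mathcal P$ therefore gives
$$C^{-1}\|P\|_r\le[P]_{x,r}\le[P]_r\le C\|P\|_r .\tag{6}$$

We first show that odd reflection in a tangent plane makes $u$ almost harmonic.

**Lemma 3.** *Let $x\in E$. There is a continuous function $U$ on $B_{1/64}$ such that, for each $r\le1/64$, some harmonic function $h_r$ on $B_r$ satisfies*
$$[U]_r\le C\omega_x(r),\qquad[U-u_x]_{x,r}+[U-h_r]_r\le C\theta(3r)\,\omega_x(r).$$

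*Proof.* Let $\xi\in\partial D$ be a nearest point to $x$, and let $\delta=|x-\xi|$. Let $\sigma$ be the reflection in the tangent plane at $\xi$. Let $t(y)$ be the signed distance to this plane, positive above it. For $y\in B_s(\xi)$ and $s\le1$,
$$t(y)>s\theta(s)\ \Rightarrow\ y\in D,\qquad t(y)<-s\theta(s)\ \Rightarrow\ y\notin\overline D .\tag{7}$$
Also $t(x)=\delta$. Define $\tilde u=u-u\circ\sigma$ and $U=\tilde u(x+\cdot)-u(x)$.

If $r\le\delta/2$, then $B_r(x)\subset D$, and $\sigma B_r(x)$ misses $D$ by (7) with $s=3\delta/2$. So $U=u_x$ on $B_r$, and we take $h_r=u_x$.

Let $r>\delta/2$, and put $B=B_{3r}(\xi)\supset B_r(x)$. Since $u(\xi)=0$, (5) gives
$$m:=\sup_{B_{6r}(\xi)}|u|\le2\omega_x(8r)\le C\omega_x(r).$$
This bounds $[U]_r$. By (7), $\tilde u=u$ on $B\cap D$ outside the slab $\{|t|\le3r\theta(3r)\}$. Hence $[U-u_x]_{x,r}\le C\theta(3r)m$.

Since $u^\pm$ are subharmonic, $\mu=\Delta u$ is a signed measure, and it is supported on $\partial D$. Testing $\Delta u^\pm$ against a cutoff function gives $|\mu|(B)\le Cr^{d-2}m$. Let $\Phi$ be the fundamental solution of $\Delta$, and set
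$$w(y)=\int_B\big(\Phi(y-z)-\Phi(y-\sigma z)\big)\,d\mu(z).$$
As $\sigma B=B$, we have $\Delta w=\Delta\tilde u$ in $B$. So $\tilde u-w$ is harmonic in $B$.

For $z\in B\cap\partial D$, (7) gives $|z-\sigma z|\le6r\theta(3r)$. Also $\int_B|\nabla\Phi(y-\zeta)|\,dy\le Cr$ for every $\zeta\in B$. Therefore
$$\int_B|w|\le Cr^2\theta(3r)\,|\mu|(B)\le Cr^d\theta(3r)\,m .$$
Take $h_r=U-w(x+\cdot)$. ∎

The next lemma is linear algebra. It does not require any one degree to dominate.

**Lemma 4.** *Let $r_0>r_1>\dots>0$. Suppose that $P^0,P^1,\ldots\in\mathcal P$ satisfy*
$$\|P^{j+1}-P^j\|_{r_j}\le\eta_j\|P^j\|_{r_j},\qquad\eta_j\ge0,\qquad\sum_j\eta_j\le\eta\le\tfrac12 .$$
*Then there is $P\in\mathcal P$ with $\|P-P^j\|_{r_j}\le2\eta(\dim\mathcal P)\|P^j\|_{r_j}$ for all $j$.*

*Proof.* Write $P^j=\sum_ic_i^jY_i$. Fix a degree $k$ and put
$$m_j=r_j^{-k}\|P^j\|_{r_j}=\sum_i|c_i^j|\,r_j^{k_i-k}.$$
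Let $a\le l\le b$. The weight $r_j^{k_i-k}$ is nonincreasing in $j$ if $k_i\ge k$, and increasing in $j$ otherwise. We telescope from $a$ in the first case and from $b$ in the second:
$$|c_i^l|r_l^{k_i-k}\le|c_i^a|r_a^{k_i-k}+\sum_{a\le j<l}|c_i^{j+1}-c_i^j|r_j^{k_i-k}\qquad(k_i\ge k),$$
$$|c_i^l|r_l^{k_i-k}\le|c_i^b|r_b^{k_i-k}+\sum_{l\le j<b}|c_i^{j+1}-c_i^j|r_j^{k_i-k}\qquad(k_i<k).$$
Summing over $i$ gives $m_l\le m_a+m_b+\sum_{a\le j<b}\eta_jm_j$. Hence $\max_{a\le l\le b}m_l\le2(m_a+m_b)$.

For each $i$ with $k_i=k$, it follows that
$$|c_i^a-c_i^b|\le\sum_{a\le j<b}\eta_jm_j\le2\eta(m_a+m_b).$$
So the intervals $[c_i^j-2\eta m_j,\ c_i^j+2\eta m_j]$, $j\ge0$, meet pairwise. They therefore have a common point $c_i$, and $|c_i-c_i^j|r_j^{k}\le2\eta\|P^j\|_{r_j}$ for all $j$. Do this for each $k$, and take $P=\sum c_iY_i$. ∎

The following proposition is all that the proof of Theorem B needs from the equation.

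**Proposition 5.** *Let $0<\varepsilon\le1/2$. There are $r_\varepsilon\in(0,1/8]$, depending only on $d,M,\theta,\varepsilon$, and nonzero polynomials $P_x\in\mathcal P$ with $P_x(0)=0$, such that for all $x,y\in E$,*
$$|\nabla P_x(0)-\nabla u(x)|\le\varepsilon|\nabla u(x)|,\tag{8}$$
$$\|P_y-S_{y-x}P_x\|_r\le\varepsilon\|P_x\|_r\qquad\text{if }0<r=|x-y|\le r_\varepsilon .\tag{9}$$

*Proof.* Let $\eta>0$ be small, depending on $d,M,\varepsilon$. Fix $x\in E$, and take $U$ and $h_r$ from Lemma 3.

Let $\Pi_r$ be the orthogonal projection of $L^2(B_r)$ onto $\mathcal P$. It extends to $L^1(B_r)$, and $\|\Pi_rg\|_r\le C[g]_r$ by scaling. If $h$ is harmonic and integrable in $B_r$, then $\Pi_rh$ is its Taylor polynomial $Th$ of degree $N$ at $0$, by orthogonality of spherical harmonics.

Put $P^{(r)}=\Pi_rU$. Since $\Pi_rh_r=\Pi_{r/2}h_r$, Lemma 3 gives
$$\|P^{(r)}\|_r\le C\omega_x(r),\qquad\|P^{(r/2)}-P^{(r)}\|_r\le C\theta(3r)\,\omega_x(r).\tag{10}$$

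*Approximation at one scale.* Let $\lambda\ge4$ be a power of $2$, suppose $\lambda r\le1/64$, and let $h=h_{\lambda r}$. By (5), $\omega_x(\lambda r)\le\lambda^N\omega_x(r)$. Interior estimates for $h$ and Lemma 3 give
$$[h-Th]_r\le C\lambda^{-N-1}[h]_{\lambda r}\le C\lambda^{-1}\omega_x(r),\qquad[U-h]_r\le C\lambda^{d+N}\theta(3\lambda r)\,\omega_x(r).$$
Now write
$$u_x-P^{(r)}=(u_x-U)+(U-h)-\Pi_r(U-h)+(h-Th).$$
Choose first $\lambda$ large and then $r_*=r_*(d,M,\theta,\eta)\le1/(64\lambda)$ small. We obtain
$$[u_x-P^{(r)}]_{x,r}\le\eta\,\omega_x(r)\qquad(0<r\le r_*).\tag{11}$$
By Lemma 2, (6) and (11), $\omega_x(r)\le C\|P^{(r)}\|_r+C\eta\,\omega_x(r)$. As $\eta$ is small, $\omega_x(r)\le C\|P^{(r)}\|_r$.

*Approximation at all scales.* By this bound and (10), Lemma 4 applies with
$$r_j=2^{-j}r_*,\qquad P^j=P^{(r_j)},\qquad\eta_j=C\theta(3r_j).$$
Indeed, by (4), we have $\sum\eta_j\le\eta$ after decreasing $r_*$. Let $P_x$ be the resulting polynomial. Then
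$$[u_x-P_x]_{x,r}\le C\eta\,\omega_x(r),\qquad\omega_x(r)\le C\|P_x\|_r\qquad(0<r\le r_*).\tag{12}$$
The first bound holds for $r=r_j$ by Lemma 4, (10) and (11), and then for all $r\le r_*$ by (5). The second follows from the first as before. In particular $P_x\ne0$.

*Proof of (8).* Let $\ell(z)=\nabla u(x)\cdot z$. By (F1), as $r\to0$ we have $[u_x-\ell]_{x,r}=o(r)$ and $\omega_x(r)\le r|\nabla u(x)|+o(r)$. So (6) and (12) give
$$\|P_x-\ell\|_r\le C\eta r|\nabla u(x)|+o(r).$$
Hence $P_x(0)=0$ and $|\nabla P_x(0)-\nabla u(x)|\le C\eta|\nabla u(x)|$.

*Proof of (9).* Let $0<r=|x-y|\le r_\varepsilon:=r_*/2$. Consider the polynomial
$$Z=u(y)-u(x)+P_y-P_x(\cdot+y-x)=(P_y-u_y)+(u_x-P_x)(\cdot+y-x).$$
Use (6), (12), (5) and $\omega_y(r)\le2\omega_x(2r)$ to get
$$\|Z\|_r\le C[Z]_{y,r}\le C\eta\big(\omega_y(r)+\omega_x(2r)\big)\le C\eta\|P_x\|_r .$$
The same bound holds for $Z-Z(0)=P_y-S_{y-x}P_x$. Finally, take $\eta$ so small that $C\eta\le\varepsilon$. ∎

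## 4. Thom's lemma

A *code* is a tuple $Q=(Q_2,\dots,Q_N)$, where $Q_k$ is a homogeneous harmonic polynomial of degree $k$ with $\|Q_k\|=1$. The codes form a compact metric space under the distance $\max_k\|Q_k-Q_k'\|$. To a code we attach the closed cone
$$\mathcal K_Q=\Big\{\sum_{k=2}^Na_kQ_k:\ a_k\ge0\Big\}\subset\mathcal P .$$

**Lemma 6.** *For each code $Q$ there are a two-dimensional subspace $W_Q\subset\mathbb R^d$ and a number $\kappa_Q>0$ such that*
$$\operatorname{dist}(P,\mathcal K_Q)+\operatorname{dist}(S_eP,\mathcal K_Q)+\operatorname{dist}(e,W_Q)\ge\kappa_Q$$
*whenever $P\in\mathcal P$, $\|P\|=1$ and $|e|=1$.*

*Proof.* A harmonic function of one variable is affine. So each subspace $V_k=\{e:\partial_eQ_k\equiv0\}$ has dimension at most $d-2$. Choose $w_1\notin\bigcup_kV_k$ and then $w_2\notin\bigcup_k(V_k+\mathbb Rw_1)$. The plane $W_Q=\operatorname{span}(w_1,w_2)$ meets every $V_k$ only at $0$.

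By compactness, it suffices to show that the left side never vanishes. Suppose it does. Then $e\in W_Q$ and
$$P=\sum a_kQ_k,\qquad S_eP=\sum b_kQ_k,\qquad a_k,b_k\ge0 .$$
Let $m\ge2$ be the least index with $a_m+b_m>0$. For a multi-index $\gamma$ of order $m-1$, put $g(t)=(\partial^\gamma P)(te)$. Neither $P$ nor $S_eP$ has terms of degree $m-1$, so $g(0)=g(1)=0$.

For $j\ge1$ and $k=m-1+j\le N$, the derivative $\partial_e^j\partial^\gamma Q_k$ is a constant, and
$$g^{(j)}(0)=a_k\,\partial_e^j\partial^\gamma Q_k,\qquad g^{(j)}(1)=b_k\,\partial_e^j\partial^\gamma Q_k .$$
Higher derivatives of $g$ vanish identically. Thus $g^{(j)}(0)\,g^{(j)}(1)\ge0$ for all $j$.

Now comes Thom's argument. If $g^{(j+1)}$ does not change sign on $[0,1]$, then $g^{(j)}$ is monotone there. Its end values do not have opposite signs, so it does not change sign either. By downward induction, $g$ is monotone on $[0,1]$. Hence $g\equiv0$, and
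$$0=g'(0)+g'(1)=(a_m+b_m)\,\partial^\gamma\partial_eQ_m .$$
This holds for every $\gamma$ of order $m-1$, so $\partial_eQ_m\equiv0$. Then $e\in V_m\cap W_Q=\{0\}$, a contradiction. ∎

## 5. Proof of Theorem B

**Constants.** Let $A=1+\max\{\|S_eP\|:\|P\|=1,\ |e|=1\}$. The open balls with centre $Q$ and radius $\kappa_Q/(6A)$ cover the space of codes. Fix a finite subcover, and let $\kappa$ be the least $\kappa_Q$ among its centres. Put $L_0=2A/\kappa$. These choices depend only on $d$ and $N$.

Take $\varepsilon\le\min\{1/2,\ \kappa/(6A)\}$, to be fixed at the end in terms of $d,M,\tau$, and apply Proposition 5.

**A code and a radius for each point.** For $x\in E$, write $P_x=\ell_x+q_x$, where $\ell_x$ is linear and
$$q_x=\sum_{k=2}^Na_k(x)Q_k(x),\qquad a_k(x)\ge0 .$$
Here $Q(x)=(Q_k(x))_k$ is a code, with $Q_k(x)$ chosen arbitrarily if $a_k(x)=0$. Define
$$\rho(x)=\inf\{r>0:\|q_x\|_r\ge\|\ell_x\|_r\}\in[0,\infty].$$
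Then $\rho(x)=0$ exactly when $\ell_x=0$, and $\rho(x)=\infty$ exactly when $q_x=0$. Since $r^{-1}\|\ell_x\|_r$ is constant and $r^{-2}\|q_x\|_r$ is nondecreasing,
$$\|\ell_x\|_r\le\frac{\rho(x)}r\|P_x\|_r\quad(r>0),\qquad\|q_x\|_r\le\frac r{\rho(x)}\|\ell_x\|_r\quad(0<r\le\rho(x)).\tag{13}$$

Partition $\{x\in E:\rho(x)<\infty\}$ into classes of diameter at most $r_\varepsilon$, such that the codes of each class lie in a single ball of the subcover. This needs at most $K=Cr_\varepsilon^{-d}$ classes.

**One graph for each class.** Fix a nonempty class $E'$. Let $Q$ be the centre of its ball of codes, and let $W=W_Q$. We claim that
$$|x-y|\le L_0\big(\operatorname{dist}(x-y,W)+\rho(x)+\rho(y)\big)\qquad(x,y\in E').\tag{14}$$
To see this, let $r=|x-y|>0$ and put
$$e=\frac{y-x}r,\qquad P=\frac{P_x(r\,\cdot)}{\|P_x\|_r},\qquad\widehat P=\frac{P_y(r\,\cdot)}{\|P_x\|_r}.$$
Then $\|P\|=1$. By (9), $\|\widehat P-S_eP\|\le\varepsilon$, so $\|\widehat P\|\le A$.

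Dilation multiplies each homogeneous part by a positive number, so it does not change codes. Drop the linear parts of $P$ and $\widehat P$, and replace $Q_k(x)$ and $Q_k(y)$ by $Q_k$. By (13), this gives
$$\operatorname{dist}(P,\mathcal K_Q)\le\frac{\rho(x)}r+\frac{\kappa_Q}{6A},\qquad\operatorname{dist}(S_eP,\mathcal K_Q)\le\varepsilon+A\Big(\frac{\rho(y)}r+\frac{\kappa_Q}{6A}\Big).$$
Lemma 6 now yields
$$\frac{\kappa_Q}2\le\operatorname{dist}(e,W)+A\,\frac{\rho(x)+\rho(y)}r,$$
which proves (14).

Choose orthonormal coordinates $x=(x_1,x_2,\hat x)$ in which $W=\{\hat x=0\}$. As in McShane's extension formula, define
$$g_i(z)=\inf_{y\in E'}\big(y_i+L_0|z-\hat y|+L_0\rho(y)\big),\qquad z\in W^\perp,\quad i=1,2.$$
Let $x\in E'$. The choice $y=x$ gives $g_i(\hat x)\le x_i+L_0\rho(x)$, and (14) gives $g_i(\hat x)\ge x_i-L_0\rho(x)$. So each $g_i$ is finite and $L_0$-Lipschitz, and $x$ lies within $2L_0\rho(x)$ of the graph of $(g_1,g_2)$.

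Let $L=2L_0$, and let $\Gamma$ be the union of these $L$-graphs over all classes. Then $\Gamma$ is closed, and
$$\operatorname{dist}(x,\Gamma)\le L\rho(x)\qquad(x\in E).\tag{15}$$

**The gradient away from $\Gamma$.** Let $x\in(\overline D\cap B_{1/8})\setminus\Gamma$. By (15), $\rho(x)>0$. So $\ell_x\ne0$, and (8) shows that $\nabla u(x)\ne0$.

Put $c=\min\{r_\varepsilon,\varepsilon/L\}$. Let $y\in\overline D$ satisfy $0<r=|y-x|\le c\min\{1,\operatorname{dist}(x,\Gamma)\}$. Then $y\in E$ and $r\le\varepsilon\rho(x)$, so $\|q_x\|_r\le\varepsilon\|\ell_x\|_r$ by (13). Since $S_{y-x}\ell_x=\ell_x$, (9) gives
$$\|\ell_y-\ell_x\|_r\le\|P_y-\ell_x\|_r\le\varepsilon\|P_x\|_r+A\|q_x\|_r\le(2+A)\,\varepsilon\|\ell_x\|_r .$$
Together with (8) at $x$ and at $y$, this gives $|\nabla u(y)-\nabla u(x)|\le C\varepsilon|\nabla u(x)|$. Fix $\varepsilon$ so that $C\varepsilon\le\tau$. ∎

## 6. Proof of Theorem A

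**The frequency bound implies (3).** We recall the definition of $N_0$ from [KZ1, Sections 3–4]. It uses a smoothing $\tilde\theta$ of $\theta$ such that
$$\theta(r)\le\tilde\theta(r)\le\theta(4r),\qquad0\le a(r):=3(r\tilde\theta(r))'\le13\,\theta(4r).$$
Set
$$\Psi(X)=X+3|X|\tilde\theta(|X|)e_d,\qquad v=u\circ\Psi,\qquad\mathbf A=(\det D\Psi)(D\Psi)^{-1}(D\Psi)^{-T}.$$
Then $N_0(4)$ is a factor at least $1$ times
$$\frac{4\int_{B_4}\langle\mathbf A\nabla v,\nabla v\rangle}{\int_{\partial B_4}|X|^{-2}\langle\mathbf AX,X\rangle\,v^2}.$$

On $\partial B_4$, the map $\Psi$ is translation by $p=12\tilde\theta(4)e_d$. The definition presupposes that $\Psi$ maps $\overline{B_4}$ diffeomorphically into $B_5$, so $a(4)<1$ and $|p|<1$. (For subadditive $\theta$, (1) gives $a(4)\le13/36$ and $|p|\le1/3$.)

By a change of variables, the numerator is $4\int_{B_4(p)}|\nabla u|^2$. The weight in the denominator equals $(1+a(4)X_d/4)^{-1}$. Hence
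$$F_p(4)\le\Lambda':=\frac{\Lambda}{1-a(4)}.$$
Since $p_d\ge4\theta(4)$, Lemma 1 gives $rH'/H\le d-1+2\Lambda'$ on $(0,4]$. Integrating, we get $J_p(4)\le(4/s)^{d+2\Lambda'}J_p(s)$ for $s\le4$. Now $B_3\subset B_4(p)$ and $B_{1-|p|}(p)\subset B_1$. So (3) holds with $M=(4/(1-|p|))^{d+2\Lambda'}$.

**The effective critical set lies near $\Gamma$.** Since $\alpha_0<\alpha_*$, we can choose $\tau\in(0,1)$ with
$$\alpha_0\big(\alpha_*^{-1}+5\tau|B_1|^{1/2}\big)<1-\tau .$$
Take $\Gamma$ and $c$ from Theorem B, and put $r_c=c/2$. Let $r\le r_c$, and let $x\in\overline D\cap B_{1/8}$ satisfy $\operatorname{dist}(x,\Gamma)\ge2r/c$. Then $\nabla u(x)\ne0$, and $|\nabla u-\nabla u(x)|\le\tau|\nabla u(x)|$ on $\overline D\cap\overline{B_{2r}(x)}$.

For $y\in D\cap B_r(x)$, the broken line from $x$ to $x+2re_d$ to $y$ stays in this set and has length at most $5r$. Thus
$$|u(y)-u(x)-\nabla u(x)\cdot(y-x)|\le5\tau r|\nabla u(x)|.$$
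It follows that
$$\alpha_0\Big(r^{-d}\int_{D\cap B_r(x)}|u-u(x)|^2\Big)^{1/2}<(1-\tau)\,r|\nabla u(x)|\le\inf_{D\cap B_r(x)}r|\nabla u| .$$
So $x\notin\mathcal C_r(u)$. We have shown that $\mathcal C_r(u)\cap B_{1/8}\subset B_{2r/c}(\Gamma)$.

**Conclusion.** The $s$-neighbourhood of an $L$-graph meets each translate of its plane $W$ within a disc of radius $(1+L)s$. By Fubini's theorem,
$$\big|B_r\big(\mathcal C_r(u)\cap B_{1/8}\big)\big|\le\big|B_1\cap B_{3r/c}(\Gamma)\big|\le C_dK(1+L)^2c^{-2}r^2\qquad(0<r\le r_c).$$
Since $\mathcal S(u)\subset\widetilde{\mathcal C}_r(u)\subset\mathcal C_r(u)$, this proves (2) and the bound on $\mathcal M^{d-2,*}(\mathcal S(u)\cap B_{1/10})$. Finally, $\mathcal S(u)\cap B_{1/10}\subset\Gamma$, so this set is $(d-2)$-rectifiable. ∎
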